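\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\loc}{\Sigma^{\mathrm{loc}}}
\newcommand{\one}{\mathbf 1}
\let\epsilon=\varepsilon
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Diffusive lower bounds]{Diffusive lower bounds for discrete magnetic random Schr\"odinger operators}
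\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the rate of transport at a quantum Hall transition on the square and honeycomb lattice. If the single-site distribution has a bounded density, every jump of the Hall conductivity produces an energy with transport exponent at least $1/2$. This is the diffusive value predicted in physics, and the previous bound was $1/4$. All moments of order $p>2$ grow like a power of time. For smooth densities we obtain the larger exponents suggested by the Harris criterion, along a sequence of times. If the potential contains an arbitrarily weak Cauchy component, we show that the mean square displacement is at least $c\sqrt T$ for all large times $T$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article concerns the spreading of wave packets under the operators
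\[
H=H^h+\lambda V_\omega\quad\text{on }\ell^2(\Lambda),\qquad \lambda>0.
\]
Here $\Lambda$ is the square or the honeycomb lattice, $H^h$ is the discrete magnetic Laplacian with flux $h\in\RR$, and the $V_\omega(x)$ are i.i.d.\ with law $\nu$. With $W$ the fundamental cell and $0\le\zeta\in C_c^\infty(\RR)$, spreading is measured by the moments
\[
M(p,\zeta,T):=\frac1T\int_0^\infty e^{-t/T}\sum_{x\in W}\sum_{y\in\Lambda}\langle y\rangle^p\,\EE\big|\langle\delta_y,e^{-itH}\zeta(H)\delta_x\rangle\big|^2\,dt .
\]
Replacing $\langle y\rangle^p$ by $\one_{|y|>R}$ defines $\Pi(R,\zeta,T)$, the probability of finding the particle beyond distance $R$. The local transport exponents of Germinet and Klein \cite{GK} are
\[
\beta(p,E):=\inf_{I\ni E}\ \sup_{\supp\zeta\subset I}\ \liminf_{T\to\infty}\frac{\log_+M(p,\zeta,T)}{p\log T},\qquad \beta(E):=\sup_{p>0}\beta(p,E),
\]
where $I$ runs over open intervals. Diffusion corresponds to $\beta=1/2$.

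Bellissard, van Elst and Schulz-Baldes \cite{BES} showed that a localization length diverges wherever the Hall conductivity jumps, see also \cite{AG}. Germinet, Klein and Schenker \cite{GKS} obtained a rate for the random Landau Hamiltonian: each Landau band contains an energy with $\beta(E)\ge1/4$, and $\beta(p,E)\ge\frac14-\frac{11}{2p}$ for $p>22$. For the operators above, Becker and Han \cite[Theorem 2]{BH} proved that each disorder-broadened Landau band contains an energy with $\beta(E)>0$, when the field and the disorder are weak. The rate they quote is again $1/4$. Further models are treated in \cite{BOV,PRR}. The most recent bound we know of is that of Panati, Rojas-Molina and Rossi \cite{PRR} for lattice Chern insulators with $\alpha$-H\"older $\nu$,
\begin{equation}\label{eq:old}
M(p,\zeta,T)\ge c\,T^{\frac{\alpha p}4-3\alpha-6-\epsilon}.
\end{equation}
All these rates come from the minimal transport theorem of \cite{GK}.

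We use three assumptions on $\nu$, of increasing strength.
\begin{itemize}
\item[(H$_\alpha$)] $\nu(I)\le C|I|^\alpha$ for all intervals $I$, where $0<\alpha\le1$.
\item[(F)] $\nu$ has a density $\rho$ with $\sqrt\rho\in H^1(\RR)$. This implies (H$_1$).
\item[(C)] $\nu$ is the convolution of an arbitrary compactly supported law with a Cauchy law of arbitrary positive width. This implies (F).
\end{itemize}
Assumption (H$_\alpha$) is in force throughout. It is the assumption of \cite{PRR}, and it supplies the Wegner estimate that the use of \cite{GK} in \cite{BH} also requires.

Let $\loc$ be the open set of energies near which fractional moments of the Green function decay rapidly (Definition \ref{def:loc}). It contains the spectral gaps, and on it the Chern number $\Ch(E)\in\ZZ$ of the Fermi projection is defined. We call $[E_-,E_+]$ a \emph{transition interval} if $E_\pm\in\loc$ and $\Ch(E_-)\ne\Ch(E_+)$. An interval that joins the two gaps adjacent to one of the Landau bands of \cite{BH} is an example. Section \ref{sec:hall} gives examples for all irrational $h/2\pi$, and on the square lattice for all $h\notin\pi\ZZ$.

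Our first result doubles the transport exponent and reaches all moments of order $p>2$. Neither the field nor the disorder has to be small.

\begin{theo}[Diffusive lower bound]\label{thm:main}
Every transition interval contains an energy $E\notin\loc$. Let $E$ be any energy outside $\loc$, let $\zeta=1$ near $E$, and let $\epsilon>0$. Then there is $R_0$ such that for $T\ge1$
\begin{equation}\label{eq:main}
\Pi(R,\zeta,T)\ge R^{-2-\epsilon}\qquad\text{whenever }R_0\le R\le T^{\alpha/2-\epsilon}.
\end{equation}
In particular, for every $p>2$ and all large $T$,
\begin{equation}\label{eq:main2}
M(p,\zeta,T)\ge T^{\frac{\alpha p}2-\alpha-\epsilon},\qquad \beta(p,E)\ge\frac\alpha2-\frac\alpha p,\qquad\beta(E)\ge\frac\alpha2 .
\end{equation}
On $\loc$ one has $\beta=0$. Thus for a bounded density, $\beta$ takes no value in $(0,\frac12)$.
\end{theo}

The scaling theory of the plateau transition \cite{CD,Hu} predicts diffusion at the critical energy, so the bound $\beta(E)\ge1/2$ is expected to be optimal. The same theory suggests $M\approx T^{p/2-1/(2\nu_{\rm loc})}$, where $\nu_{\rm loc}$ is the exponent of the localization length. The Harris criterion $\nu_{\rm loc}\ge1$, see \cite{CCFS}, then leads one to expect
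\begin{equation}\label{eq:conj}
M(p,\zeta,T)\ge c\,T^{(p-1)/2},\qquad p\ge2 .
\end{equation}
For $p\ge3$ we reach this exponent along a sequence of times.

\begin{theo}[Harris exponent]\label{thm:harris}
Assume \emph{(F)}. Let $E\notin\loc$, let $\zeta=1$ near $E$, and let $\epsilon>0$. For every large integer $L$ there is $T\in[L/2,L^{2+\epsilon}]$ with $\Pi(L,\zeta,T)\ge TL^{-3-\epsilon}$. In particular,
\[
\limsup_{T\to\infty}\frac{\log M(p,\zeta,T)}{\log T}\ge
\begin{cases}(p-1)/2,&p\ge3,\\ p-2,&2<p\le3.\end{cases}
\]
\end{theo}

Both theorems stop just short of the mean square displacement, for which we know of no earlier power-law bound at a quantum Hall transition. Under (C), a different argument proves the case $p=2$ of \eqref{eq:conj} at all large times and with no loss in the exponent.

\begin{theo}[Mean square displacement]\label{thm:msd}
Assume \emph{(C)}, and let $\zeta=1$ near a transition interval. Then there is $c>0$ such that $M(2,\zeta,T)\ge c\sqrt T$ for all large $T$.
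\end{theo}

We do not prove \eqref{eq:conj} in full. In particular, we obtain no power law for $p=2$ when $\nu$ is compactly supported. We also prove no upper bounds on transport outside $\loc$.

As in \cite{GK}, Theorem \ref{thm:main} is proved by showing that slow transport starts a multiscale analysis. The gain comes from approaching the real axis in many small steps and restoring fast decay of the resolvent after each step. This yields a rigorous form of the criterion of Thouless \cite{T}. Theorem \ref{thm:harris} adds the change of measure of Chayes, Chayes, Fisher and Spencer \cite{CCFS}. Theorem \ref{thm:msd} follows from an inequality of Cram\'er--Rao type for the Hall drift. It uses the holomorphic dependence on Cauchy variables first exploited by Lloyd \cite{L}.

Section \ref{sec:prelim} collects background, Section \ref{sec:cond} states the conductance bound, and Section \ref{sec:hall} treats the Hall conductivity. Theorems \ref{thm:main} and \ref{thm:harris} are derived in Section \ref{sec:mit}, and Theorem \ref{thm:msd} in Section \ref{sec:cauchy}. The conductance bound is proved in Section \ref{sec:proofs}.

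\smallsection{Notation}
We write $A(x,y):=\langle\delta_x,A\delta_y\rangle$, $G(z):=(H-z)^{-1}$, $P_E:=\one_{(-\infty,E]}(H)$ and $\langle x\rangle:=\sqrt{1+|x|^2}$. Inner products are linear in the second entry. The spectrum of $A$ is $\Sigma(A)$, and $H_B$ is the compression of $H$ to $\ell^2(B)$. Constants $c,C$ may depend on the model and on fixed parameters such as $\epsilon$ and $\zeta$, but not on length scales, times or $\Im z$. Outside Section \ref{sec:hall} we absorb $\lambda$ into $V$.

\section{Lattices and covariant operators}\label{sec:prelim}

\subsection{The operators}
We identify $\Lambda$ with $\ZZ^2\times\{1,\dots,n\}$, where $n=1$ for the square and $n=2$ for the honeycomb lattice. Thus $W=\{0\}\times\{1,\dots,n\}$. A site $x$ has cell coordinates $x_1,x_2$, with multiplication operators $X_1,X_2$. We put
\[
|x-y|:=\max_j|x_j-y_j|,\qquad B_r(x):=\{y:|y-x|\le r\},\qquad x\wedge y:=x_1y_2-x_2y_1 .
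\]
The operator $H^h$ averages over nearest neighbours with magnetic phases, see \cite[Section 2]{BH}. We use only the following properties. It is self-adjoint, $\|H^h\|\le1$, and $H^h(x,y)=0$ for $|x-y|>1$. It commutes with the magnetic translations, which are the $\ZZ^2$-shifts composed with multiplication by phases. After enlarging the cell and rescaling the energy, the Chern insulators of \cite{PRR} have these properties too.

A uniformly bounded random operator is \emph{covariant} if conjugating it by a magnetic translation amounts to shifting $\omega$. Bounded functions of $H$ are covariant. For covariant $A$ we define
\[
\tau(A):=\sum_{x\in W}\EE A(x,x),\quad \nabla_jA:=i[X_j,A],\quad
\tail(A,R):=\sum_{x\in W}\sum_{|y|>R}\EE|A(y,x)|^2 .
\]
Then $\tau$ is a trace and $\tail(\,\cdot\,,R)^{1/2}$ is a seminorm. Since $\EE|A(y,x)|^2$ is translation invariant, $\tail(A^*,R)=\tail(A,R)$.

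\begin{lemm}\label{lem:tail}
For covariant $A,A'$ and integers $R\ge1$,
\[
\tail(AA',4R)\le C\big(\|A'\|^2\tail(A,R)+\|A\|^2\tail(A',R)\big),
\]
where the norms are suprema over $\omega$.
\end{lemm}
\begin{proof}
Let $\chi_k$ be the indicator of $B_{kR}(0)$. In the Hilbert--Schmidt norm,
\[
\|(1-\chi_3)AA'\chi_1\|_2\le\|(1-\chi_3)A\chi_2\|_2\|A'\|+\|A\|\,\|(1-\chi_2)A'\chi_1\|_2 .
\]
Square, take expectations, and divide by the number of cells in $B_R(0)$.
\end{proof}

\subsection{Resolvent estimates}
We need three standard bounds, for which see \cite[Chapters 4, 8, 10]{AW} and \cite{CHK}. They are the Combes--Thomas estimate, the Wegner estimate, and the a priori bound on fractional moments:
\begin{align}
|G(z)(x,y)|&\le Cd^{-1}e^{-c\min(d,1)|x-y|},&& d=\dist(z,\Sigma(H)),\label{eq:CT}\\
\PP\big(\dist(E,\Sigma(H_B))\le\delta\big)&\le C|B|\delta^\alpha,&& B\subset\Lambda\text{ finite},\label{eq:W}\\
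\EE|G(z)(x,y)|^\sigma&\le C_\sigma,&&0<\sigma<\alpha,\ z\notin\RR.\label{eq:FM}
\end{align}
The constants in \eqref{eq:CT} do not depend on the potential.

Duhamel's formula gives $\|\nabla_j^ke^{itH}\|\le C_k\langle t\rangle^k$ for every potential. By Fourier inversion,
\begin{equation}\label{eq:smooth}
|f(H)(x,y)|\le C_k\|f\|_{H^{k+1}(\RR)}\langle x-y\rangle^{-k}.
\end{equation}
Hence, if $\zeta=1$ near a compact set $K\subset\RR$, then for all $k$
\begin{equation}\label{eq:rest}
\big|\big(G(z)(1-\zeta(H))\big)(x,y)\big|\le C_k\langle x-y\rangle^{-k},\qquad \Re z\in K,\ 0<\Im z\le1 .
\end{equation}
Resolvents and dynamics are linked by $G(z)=i\int_0^\infty e^{itz}e^{-itH}dt$ for $\Im z>0$. With $\eta=1/(2T)$, Plancherel's theorem gives
\begin{equation}\label{eq:Planch}
\frac1T\int_0^\infty e^{-t/T}\big|(e^{-itH}\zeta(H))(y,x)\big|^2dt=\frac\eta\pi\int_\RR\big|(G(E+i\eta)\zeta(H))(y,x)\big|^2dE .
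\end{equation}

\begin{defi}[Region of localization]\label{def:loc}
Fix $s:=\alpha/4$. An energy $E$ belongs to $\loc$ if there are $\delta>0$ and constants $C_k$ such that
\begin{equation}\label{eq:loc}
\EE|G(z)(x,y)|^s\le C_k\langle x-y\rangle^{-k}\qquad\text{for all }k,x,y
\end{equation}
and all $z\notin\RR$ with $|\Re z-E|<\delta$.
\end{defi}
By \eqref{eq:CT} it suffices to check \eqref{eq:loc} for non-real $z$ in a disc around $E$.

\section{A lower bound on the conductance}\label{sec:cond}

\begin{defi}[Conductance]
For $\eta>0$ and $L\ge1$ let
\[
g(E+i\eta,L):=\eta^2L^2\tail\big(G(E+i\eta),L\big).
\]
\end{defi}
Informally, $g$ counts the states in a box of side $L$ that have energy within $\eta$ of $E$ and travel a distance $L$ in time $1/\eta$. The next theorem says that outside $\loc$, this number cannot stay polynomially small for all $\eta$ between $L^{-1}$ and the level spacing allowed by \eqref{eq:W}.

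\begin{theo}[Thouless criterion]\label{thm:g}
Let $0<\epsilon<1$. There are $J$, $L_0$ and, for each integer $L\ge L_0$, a set $\mathcal N_L\subset[L^{-2/\alpha-\epsilon},L^{-1}]$ with $J$ elements such that
\begin{equation}\label{eq:g}
\max_{\eta\in\mathcal N_L}g(E+i\eta,L)\ge L^{-\epsilon}
\end{equation}
for all $E\notin\loc$. Under \emph{(F)}, \eqref{eq:g} holds for all $E$ with $\dist(E,\RR\setminus\loc)\le L^{-1-\epsilon}$.
\end{theo}

We postpone the proof to Section \ref{sec:proofs}.

\begin{rem}
The Kubo conductivity is, up to a constant, $\eta^2\sum_{x\in W,y}|y|^2\,\EE|G(E+i\eta)(y,x)|^2$, see \cite{AG}. This quantity dominates $g(E+i\eta,L)$. Hence for $E\notin\loc$ it is not $\mathcal O(\eta^\epsilon)$ for any $\epsilon>0$.
\end{rem}

\section{The Hall conductivity}\label{sec:hall}

The arguments of this section are those of \cite{A,AG,BES}, adapted to Definition \ref{def:loc}. For covariant operators whose kernels decay rapidly in mean square, let
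\begin{equation}\label{eq:c}
\begin{split}
\mathfrak c(A_0,A_1,A_2)&:=\tau\big(A_0(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2)\big)\\
&=-\sum_{x\in W}\sum_{y,w}(y\wedge w)\,\EE\big[A_0(x,y)A_1(y,w)A_2(w,x)\big].
\end{split}
\end{equation}
The Chern number is $\Ch(E):=2\pi i\,\mathfrak c(P_E,P_E,P_E)$. Up to sign, it is $2\pi$ times the Hall conductivity of \cite{BH}. By the index theorem, $\Ch(E)\in\ZZ$ whenever $\EE|P_E(x,y)|^2$ decays faster than every power of $|x-y|$. See \cite{BES,AG}, and \cite[Chapter 6]{PS} for several sites per cell.

\begin{lemm}\label{lem:const}
Let $(E_t,\lambda_t)_{t\in[0,1]}$ be a continuous path with $\lambda_t\ge0$. Suppose that \eqref{eq:loc} holds for $\lambda=\lambda_t$ and $\Re z=E_t$, uniformly in $t$. Then $\EE|P_{E_t}(x,y)|^2$ decays rapidly, uniformly in $t$, and the Chern number is constant along the path.
\end{lemm}
\begin{proof}
Fix $t$ and write $E=E_t$. Since $\one_{\{E\}}(H)(x,x)\le\eta|G(E+i\eta)(x,x)|$, \eqref{eq:loc} shows that $E$ is a.s.\ not an eigenvalue. So for $x\ne y$
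\[
P_E(x,y)=-\frac1{2\pi}\int_\RR G(E+i\eta)(x,y)\,d\eta .
\]
For $|\eta|\le2$ we use $\EE|G(x,y)|\le|\eta|^{s-1}\EE|G(x,y)|^s$. For $|\eta|>2$, the Neumann series in $H^h$ gives $|G(x,y)|\le C\eta^{-2}2^{-|x-y|}$. As $|P_E(x,y)|\le1$, the decay follows.

If $t_k\to t$, the operators $H^h+\lambda_{t_k}V-E_{t_k}$ converge in the strong resolvent sense, and the limit a.s.\ has no kernel. Hence the Fermi projections converge strongly a.s. By dominated convergence in \eqref{eq:c}, the integer $\Ch$ is continuous in $t$.
\end{proof}

\begin{prop}[Transition intervals at weak disorder]\label{prop:weak}
Let $h\in\RR$, and let $E_-<E_+$ lie in spectral gaps of $H^h$ with different Chern numbers. Then $[E_-,E_+]$ is a transition interval in each of the following cases:
\begin{enumerate}
\item $\nu$ has compact support and $\lambda\|V\|_\infty<\dist(E_\pm,\Sigma(H^h))$;
\item $\nu$ satisfies \emph{(C)} and $\lambda$ is small enough.
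\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:const} it suffices to prove \eqref{eq:loc} near $E_\pm$, uniformly for couplings in $[0,\lambda]$. In case (1) this is \eqref{eq:CT}.

In case (2) write $V=V^0+\xi$, with $V^0$ bounded and the $\xi_w$ independent Cauchy variables. Here $s=1/4$. For small $\lambda$ and $\Re z$ near $E_\pm$, the kernel of $G_0=(H^h+\lambda V^0-z)^{-1}$ is bounded by $Ce^{-c|x-y|}$. By the rank one formula, $G(w,y)=a/(\xi_w-b)$ with $a,b\in\CC$ independent of $\xi_w$. The Cauchy--Schwarz inequality gives, uniformly in $b$,
\[
\EE\frac{|\xi_w|^{1/4}}{|\xi_w-b|^{1/4}}\le C\big(\EE|\xi_w-b|^{-1/2}\big)^{1/2}\le C\langle b\rangle^{-1/4}\le C\,\EE|\xi_w-b|^{-1/4}.
\]
So $G=G_0-\lambda G_0\xi G$ shows that the bounded function $u(x):=\EE|G(x,y)|^s$ satisfies
\[
u(x)\le Ce^{-c|x-y|}+C\lambda^s\sum_we^{-c|x-w|}u(w).
\]
For small $\lambda$, iteration gives $u(x)\le Ce^{-c|x-y|/2}$.
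\end{proof}

\begin{rem}
The Chern numbers of $H^h$ on the two sides of a Landau band differ by \cite[Proposition 1.1 and Theorem 4]{BH}. More generally, by gap labelling, a gap has non-zero Chern number as soon as $\tau(P_E)\notin\ZZ$, while $\Ch=0$ below the spectrum. This applies to every bounded gap of $H^h$. Indeed $0<\tau(P_E)<n$ there, and on the honeycomb lattice $\tau(P_E)\neq1$ because the density of states is even and $0\in\Sigma(H^h)$. Bounded gaps exist for all $h\notin\pi\ZZ$ on the square lattice \cite{CEY,AJ}, and for all irrational $h/2\pi$ on the honeycomb lattice \cite{BHJ}.
\end{rem}

\section{Transport at the metal/insulator transition}\label{sec:mit}

\subsection{Bounds for all times}
Theorem \ref{thm:g} produces transport at a time that we do not control. The following lemma carries it to all later times.

\begin{lemm}\label{lem:mono}
For $0\le t\le T$ and integers $R\ge1$, $\ \tail(e^{-itH}\zeta^2(H),4R)\le C\,\Pi(R,\zeta,T)$.
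\end{lemm}
\begin{proof}
Let $A_t:=e^{-itH}\zeta(H)$. Then $e^{-itH}\zeta^2(H)=A_{t+t'}A_{t'}^*$. Apply Lemma \ref{lem:tail} and average over $t'\in[0,T]$. This gives the bound $CT^{-1}\int_0^{2T}\tail(A_{t'},R)\,dt'\le Ce^2\,\Pi(R,\zeta,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $[E_-,E_+]\subset\loc$, then \eqref{eq:loc} is uniform on this interval by compactness, and $\Ch(E_-)=\Ch(E_+)$ by Lemma \ref{lem:const}. This proves the first assertion.

Let $E\notin\loc$, let $R$ be a large integer, and let $L=4R$ and $T\ge L^{2/\alpha+2\epsilon}$. Take $\eta\in\mathcal N_L$ with $g(E+i\eta,L)\ge L^{-\epsilon}$, and note that $\eta T\ge L^\epsilon$. We use in turn \eqref{eq:rest} for $\zeta^2$, Jensen's inequality, and Lemma \ref{lem:mono}:
\begin{align*}
\tfrac12L^{-2-\epsilon}&\le\eta^2\tail\big(G(E+i\eta)\zeta^2(H),L\big)\\
&\le\eta\int_0^\infty e^{-\eta t}\tail\big(e^{-itH}\zeta^2(H),L\big)\,dt\le C\,\Pi(R,\zeta,T)+Ce^{-L^\epsilon}.
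\end{align*}
Since $\epsilon$ is arbitrary and $\Pi$ is monotone in $R$, this proves \eqref{eq:main}. Taking $R=T^{\alpha/2-\epsilon}$ in $M(p,\zeta,T)\ge R^p\,\Pi(R,\zeta,T)$ and renaming $\epsilon$ gives \eqref{eq:main2}.

Finally let $E\in\loc$. Choose a compact interval $I\subset\loc$ with $E$ in its interior, and let $\zeta$ be supported in that interior. We estimate $\tail(G(E'+i\eta)\zeta(H),R)$ for $\eta\le1$. For $E'\notin I$ it is at most $C_k\langle E'\rangle^{-2}R^{-k}$ by \eqref{eq:smooth}. For $E'\in I$ it is at most $C_k\eta^{-2}R^{-k}$, by Lemma \ref{lem:tail}, \eqref{eq:smooth}, \eqref{eq:loc} and $|G(y,x)|^2\le\eta^{s-2}|G(y,x)|^s$. So \eqref{eq:Planch} gives $\Pi(R,\zeta,T)\le C_k\min(1,TR^{-k})$. Hence $M(p,\zeta,T)\le CT^{p/k}$ for all $k>p$, and $\beta(E)=0$.
\end{proof}

\subsection{The Harris exponent}
Under (F), the conductance bound holds on a window of energies, and we can integrate it.

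\begin{proof}[Proof of Theorem \ref{thm:harris}]
Let $I_L:=[E-L^{-1-\epsilon},E+L^{-1-\epsilon}]$. By Theorem \ref{thm:g} with $\alpha=1$, some $\eta\in\mathcal N_L$ satisfies $\int_{I_L}g(E'+i\eta,L)\,dE'\ge J^{-1}L^{-1-2\epsilon}$. Put $T=1/(2\eta)\in[L/2,L^{2+\epsilon}]$. By \eqref{eq:Planch} and \eqref{eq:rest},
\[
\Pi(L,\zeta,T)\ge\frac\eta\pi\int_{I_L}\tail\big(G(E'+i\eta)\zeta(H),L\big)\,dE'\ge c\,TL^{-3-2\epsilon}.
\]
As $\epsilon$ is arbitrary, this is the first claim. It gives $M(p,\zeta,T)\ge TL^{p-3-\epsilon}$. Now use $L\ge T^{1/(2+\epsilon)}$ if $p>3$ and $L\le2T$ if $p\le3$, and let $\epsilon\downarrow0$.
\end{proof}

\section{Disorder with a Cauchy component}\label{sec:cauchy}

In this section $G=G(E+i\eta)$ with $0<\eta\le1$. Since $\partial G(y,x)/\partial V(w)=-G(y,w)G(w,x)$, formula \eqref{eq:c} gives
\begin{equation}\label{eq:D}
D(E,\eta):=2\Re\mathfrak c(G^*,G,G)=\sum_{x\in W}\sum_{y,w}(y\wedge w)\,\EE\,\frac{\partial|G(y,x)|^2}{\partial V(w)} .
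\end{equation}
Thus $D$ is the response of the mean transverse displacement to a constant electric field. We first compute its integral over a transition interval, and then bound it by the second moment.

\subsection{A sum rule for the Hall drift}
Let $[E_-,E_+]$ be a transition interval. Choose $0\le\chi\in C_c^\infty(\RR)$ with $\chi=1$ on $[E_-,E_+]$, and with $\chi'$ supported in two intervals around $E_\pm$ that lie in $\loc$. The next proposition does not use (C).

\begin{prop}\label{prop:sum}
$\displaystyle\lim_{\eta\downarrow0}\ \eta^2\int\chi(E)D(E,\eta)\,dE=\tfrac12\big(\Ch(E_+)-\Ch(E_-)\big)$.
\end{prop}
\begin{proof}
\smallsection{Step 1: The current-current measure}
We use the representation of \cite{BES}. Let $\mathcal K$ be the Hilbert space of covariant kernels with inner product $\tau(A^*A')$. Left and right multiplication by the spectral projections of $H$ commute. They define a functional calculus $A\mapsto F\cdot A$ on $\mathcal K$ for functions $F(E_1,E_2)$. The currents $\mathcal J_j:=\nabla_jH^h$ are bounded and self-adjoint, so
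\[
m_{jk}(S_1\times S_2):=\tau\big(\one_{S_1}(H)\mathcal J_j\one_{S_2}(H)\mathcal J_k\big)
\]
defines finite measures on $\RR^2$ with $|m_{12}|\le m:=m_{11}+m_{22}$. Exchanging $E_1$ and $E_2$ turns $m_{12}$ into its complex conjugate. Put $a:=\Im m_{12}$, $E_{12}:=E_1-E_2$ and $\Delta f:=f(E_1)-f(E_2)$.

Let $f$ be either $(\,\cdot-z)^{-1}$ with $z\notin\RR$, or $p_E:=\one_{(-\infty,E]}$ with $E\in\loc$. We claim that
\begin{equation}\label{eq:grad}
\nabla_jf(H)=\frac{\Delta f}{E_{12}}\cdot\mathcal J_j,
\end{equation}
where the quotient on the diagonal is $f'$ in the first case and $0$ in the second. For resolvents this is the identity $\nabla_jG=-G\mathcal J_jG$. For $P_E$, note that $\nabla_jP_E\in\mathcal K$ by Lemma \ref{lem:const}. Applying $\nabla_j$ to $[G(i),P_E]=0$ gives \eqref{eq:grad} off the diagonal. Applying it to $P_E^2=P_E$ shows that $\nabla_jP_E$ has no component on the diagonal.

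For three such functions, \eqref{eq:grad} and the cyclicity of $\tau$ give
\[
\mathfrak c\big(f_0(H),f_1(H),f_2(H)\big)=\int\frac{\Delta f_0\,\Delta f_1\,\Delta f_2}{E_{12}^2}\,dm_{12}=i\int\frac{\Delta f_0\,\Delta f_1\,\Delta f_2}{E_{12}^2}\,da .
\]
Here and below the integrals are over $E_1\ne E_2$. The last equality holds because the integrand is antisymmetric. Since $\Delta p_E\in\{0,\pm1\}$, we obtain for $E\in\loc$
\begin{equation}\label{eq:Chm}
\Ch(E)=-2\pi\int\frac{\Delta p_E}{E_{12}^2}\,da,\qquad
\int\frac{|\Delta p_E|}{E_{12}^2}\,dm=\sum_j\|\nabla_jP_E\|_{\mathcal K}^2 .
\end{equation}
The last quantity is locally bounded on $\loc$. With $r:=(\,\cdot-E-i\eta)^{-1}$ we also obtain
\begin{equation}\label{eq:k}
\eta^2\int\chi D\,dE=-2\int\frac{k_\eta}{E_{12}^2}\,da,\qquad k_\eta(E_1,E_2):=\eta^2\int\chi(E)\,|\Delta r|^2\Im\Delta r\,dE .
\end{equation}

\smallsection{Step 2: The limit $\eta\downarrow0$}
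Since $\int\eta^3(u^2+\eta^2)^{-2}du=\pi/2$, we have $k_\eta\to\frac\pi2\Delta\chi$ for $E_1\ne E_2$. We look for an $m$-integrable majorant of $k_\eta/E_{12}^2$.

Let $E_0:=(E_1+E_2)/2$. The reflection $E\mapsto2E_0-E$ turns $\Delta r$ into its complex conjugate. Therefore $\int|\Delta r|^2\Im\Delta r\,dE=0$, and in \eqref{eq:k} we may replace $\chi(E)$ by $\chi(E)-\chi(E_0)=\mathcal O(\min(1,|E-E_0|))$. If $|E_{12}|\le\eta$ we use $|\Delta r|\le C|E_{12}|/((E-E_0)^2+\eta^2)$. Otherwise we use $|\Delta r|\le|r(E_1)|+|r(E_2)|$. In both cases
\[
|k_\eta|\le C\min(1,|E_{12}|).
\]
Choose $\delta>0$ such that the closed $3\delta$-neighbourhood $K$ of $\supp\chi'$ lies in $\loc$. There are three regions.
\begin{itemize}
\item If $|E_{12}|\ge\delta$, then $k_\eta/E_{12}^2$ is bounded.
\item If $|E_{12}|<\delta$ and $\dist(E_1,\supp\chi')\le2\delta$, then $|k_\eta|\le C|E_{12}|=C\int_K|\Delta p_E|\,dE$. After division by $E_{12}^2$ this is $m$-integrable, by \eqref{eq:Chm}.
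\item If $|E_{12}|<\delta$ and $\dist(E_1,\supp\chi')>2\delta$, then $\chi(E)\ne\chi(E_0)$ forces $|E-E_1|>2\delta$. There $|\Delta r|\le2|E_{12}||E-E_1|^{-2}$, so $|k_\eta|\le C|E_{12}|^3$.
\end{itemize}
By dominated convergence, the first expression in \eqref{eq:k} tends to $-\pi\int E_{12}^{-2}\Delta\chi\,da$. Now $\Delta\chi=-\int\chi'(E)\Delta p_E\,dE$. By \eqref{eq:Chm} and Fubini's theorem the limit equals $-\frac12\int\chi'(E)\Ch(E)\,dE$. This is the claim, because $\Ch$ is locally constant on $\loc$.
\end{proof}

\subsection{An orthogonality relation}
Assume (C). Write $V=V^0+\xi$, where $V^0$ is bounded and the $\xi_w$ are independent of each other and of $V^0$, with density $\gamma/(\pi(\xi^2+\gamma^2))$. Let
\[
u(E,\eta):=\sum_{x\in W}\sum_y\langle y\rangle^2\,\EE|G(y,x)|^2 .
\]
For any law, the first line of \eqref{eq:c} gives $|D|\le C\eta^{-1}u$. Cauchy disorder improves this by a factor $\eta^{1/2}$.

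\begin{prop}\label{prop:CR}
Under \emph{(C)}, $|D(E,\eta)|\le C\eta^{-1/2}u(E,\eta)$ uniformly for $E$ in a bounded set.
\end{prop}
\begin{proof}
Fix $x\in W$ and let $\Phi:=G\delta_x$. As a function of any single $\xi_w$, the vector $\Phi$ extends holomorphically to $\Im\xi_w\le0$, with norm at most $1/\eta$. By Poisson's formula, averaging a bounded holomorphic function over $\xi_w$ evaluates it at $\xi_w=-i\gamma$. Let $G^w$ and $\Phi^w$ be the values of $G$ and $\Phi$ at that point, and put
\[
b_w:=\frac{\xi_w+i\gamma}{\xi_w-i\gamma},\qquad\Psi_w:=\frac{\Phi-\Phi^w}{b_w}.
\]
Then $|b_w|=1$ for real $\xi_w$, and $\Psi_w$ is bounded and holomorphic in each variable. Since $b_w$ vanishes at $-i\gamma$, we have the following rule:
\begin{equation}\label{eq:rule}
\EE\langle b_wF,F'\rangle=0\quad\text{if $F$ is bounded holomorphic in $\xi_w$ and $F'$ is independent of $\xi_w$.}
\end{equation}

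\smallsection{Step 1: Integration by parts}
The logarithmic derivative of the Cauchy density is $-\gamma^{-1}\Im b_w$. Using $\Phi=\Phi^w+b_w\Psi_w$ and \eqref{eq:rule}, we find
\[
\EE\,\partial_{\xi_w}|\Phi(y)|^2=-\gamma^{-1}\Im\EE\big[\,\overline{b_w\Phi(y)}\,\Phi(y)\big]=-\gamma^{-1}\Im\EE\big[\,\overline{\Phi(y)}\,\Psi_w(y)\big].
\]
So the contribution of $x$ to \eqref{eq:D} is
\begin{equation}\label{eq:Dx}
-\gamma^{-1}\Im\EE\Big[\Big\langle X_1\Phi,\sum_ww_2\Psi_w\Big\rangle-\Big\langle X_2\Phi,\sum_ww_1\Psi_w\Big\rangle\Big].
\end{equation}
The sums converge absolutely by \eqref{eq:Psi} below and \eqref{eq:CT}.

\smallsection{Step 2: The $\Psi_w$ are orthogonal}
Let $w\ne w'$. Applying \eqref{eq:rule} first in $\xi_w$ and then in $\xi_{w'}$ gives
\[
\EE\big[\,\overline{b_w}\,b_{w'}\|\Phi\|^2\big]=\EE\langle b_w\Phi,b_{w'}\Phi\rangle=\EE\langle\Phi,b_{w'}\Psi_w\rangle=\EE\langle\Psi_{w'},\Psi_w\rangle .
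\]
On the other hand, the resolvent identity gives $2i\eta\|\Phi\|^2=\Phi(x)-\overline{\Phi(x)}$. The term $\overline{b_w}\,b_{w'}\Phi(x)$ averages to zero in $\xi_{w'}$, and the term $b_{w'}\overline{b_w\Phi(x)}$ averages to zero in $\xi_w$. Hence
\begin{equation}\label{eq:orth}
\EE\langle\Psi_{w'},\Psi_w\rangle=0\qquad\text{for }w\ne w'.
\end{equation}

\smallsection{Step 3: The norm of $\Psi_w$}
We have $\Phi-\Phi^w=-(\xi_w+i\gamma)\Phi(w)f$ with $f:=G^w\delta_w$. Pair the equation for $f$ with $f$ and take imaginary parts. This gives $\eta\|f\|^2+\gamma|f(w)|^2\le|f(w)|$, so $\|f\|^2\le(4\gamma\eta)^{-1}$. Since $V^0$ and $E$ are bounded, the equation $(H-E-i\eta)\Phi=\delta_x$ at the site $w$ gives
\[
|\xi_w+i\gamma|\,|\Phi(w)|\le\delta_x(w)+C\sum_{y\in B_1(w)}|\Phi(y)|.
\]
Therefore
\begin{equation}\label{eq:Psi}
\|\Psi_w\|^2\le\frac C\eta\Big(\delta_x(w)+\sum_{y\in B_1(w)}|\Phi(y)|^2\Big).
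\end{equation}
By \eqref{eq:orth} and \eqref{eq:Psi},
\[
\EE\Big\|\sum_ww_j\Psi_w\Big\|^2=\sum_ww_j^2\,\EE\|\Psi_w\|^2\le C\eta^{-1}u .
\]
Also $\EE\|X_j\Phi\|^2\le u$. The Cauchy--Schwarz inequality in \eqref{eq:Dx} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:msd}]
Choose $\chi$ as above, with $\zeta=1$ near $\supp\chi$, and let $\eta=1/(2T)$. By \eqref{eq:rest} and \eqref{eq:Planch}, $\int\chi u\,dE\le C\eta^{-1}M(2,\zeta,T)+C$. For large $T$, Propositions \ref{prop:sum} and \ref{prop:CR} now give
\[
\tfrac14\le\eta^2\int\chi\,|D|\,dE\le C\eta^{3/2}\int\chi u\,dE\le C\eta^{1/2}M(2,\zeta,T)+C\eta^{3/2}.\qedhere
\]
\end{proof}

\section{Proof of the conductance bound}\label{sec:proofs}

We work with local approximate solutions, which need no boundary conditions. All radii in this section are integers.

\begin{defi}[Regular sites]
A site $x$ is $(z,\ell,\theta)$-\emph{regular} if there is $f_x$ supported in $B_\ell(x)$ with $\|(H-z)f_x-\delta_x\|\le\theta$. We let $Q(z,\ell,\theta)$ be the probability that some site of $B_\ell(0)$ is not $(z,\ell,\theta)$-regular.
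\end{defi}

Regularity of $x$ depends only on the values of $V-z$ in $B_\ell(x)$. By covariance, the centre $0$ in the definition of $Q$ may be replaced by any other site. If $S$ is a finite set of regular sites and $\varphi$ is supported in $S$, we put $F\varphi:=\sum_{x\in S}\varphi(x)f_x$. Then $F\varphi$ is supported within distance $\ell$ of $\supp\varphi$, and
\begin{equation}\label{eq:F}
\|(H-z)F\varphi-\varphi\|\le\theta|S|^{1/2}\|\varphi\| .
\end{equation}

The following deterministic lemma is the main step. It moves the spectral parameter, and its conclusion can be made as accurate as its hypothesis by enlarging the radius.

\begin{lemm}\label{lem:step}
Let $\eta:=\Im z>0$, $|z'-z|\le2\eta$ and $q\ge1$, and let $m,\ell\ge1$ be integers. Suppose that all sites of $B_{3m\ell}(x)$ are $(z,\ell,\theta)$-regular. Let $B\supset B_{3m\ell}(x)$ be a finite set with $\theta|B|^{1/2}\le q^{-2}$. Assume one of the following:
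\begin{itemize}
\item[(a)] $\Im z'\ge\eta/q$ and $\ \eta^2\sum_{w\in B}\sum_{|y-w|>\ell}|G(z')(y,w)|^2\le q^{-2}$;
\item[(b)] $\dist(z,\Sigma(H_B))\ge q\eta$.
\end{itemize}
Then $x$ is $(z',3m\ell,(15/q)^m)$-regular.
\end{lemm}
\begin{proof}
Let $\varphi$ be a unit vector supported in $B_r(x)$, where $r\le3(m-1)\ell$. We construct $f$, supported in $B_{r+2\ell}(x)$, with
\begin{equation}\label{eq:contract}
\|(H-z')f-\varphi\|\le15/q .
\end{equation}
The error in \eqref{eq:contract} is then supported in $B_{r+3\ell}(x)$. Starting from $\varphi=\delta_x$ and applying the construction to the successive errors, we obtain the lemma after $m$ rounds. Write $\mu:=z'-z$.

In case (a) let $u:=G(z')\varphi$, so that $(H-z)u=\varphi+\mu u$ and $\|u\|\le q/\eta$. Let $u'$ be the restriction of $u$ to $B_{r+\ell}(x)$. The Hilbert--Schmidt bound in (a) gives $\|u-u'\|\le1/(q\eta)$. Put $f:=F(\varphi+\mu u')$. Since $\|\varphi+\mu u'\|\le3q$, \eqref{eq:F} gives
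\[
(H-z)f=\varphi+\mu u'+e,\qquad\|e\|\le3/q .
\]
Thus $(H-z)(f-u)=\mu(u'-u)+e$, and so $\|f-u\|\le5/(q\eta)$. It follows that $(H-z')f-\varphi=\mu(u'-f)+e$ has norm at most $12/q+3/q$.

In case (b) put $f:=F\varphi$, so that $(H-z)f=\varphi+e$ with $\|e\|\le q^{-2}$. As $f$ is supported in $B$, we have $\|(H_B-z)f\|\le2$, and hence $\|f\|\le2/(q\eta)$. So $(H-z')f-\varphi=e-\mu f$ has norm at most $5/q$.
\end{proof}

The second lemma is a fixed-energy multiscale analysis in the manner of \cite{FS,DK}.

\begin{lemm}\label{lem:msa}
Let $N:=40/\alpha$. There are $Q_0>0$ and $\ell_*$ with the following property. If $\ell\ge\ell_*$, $z\notin\RR$ and $Q(z,\ell,\ell^{-N})\le Q_0$, then \eqref{eq:loc} holds at $z$, with constants that depend on $\ell$ but not on $z$.
\end{lemm}
\begin{proof}
We first show that there is $C_0\ge1$ such that, for large $\ell$ and $\theta\le\ell^{-N}$,
\begin{equation}\label{eq:ind}
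Q(z,15\ell,\theta^{3/2})\le C_0\big(Q(z,\ell,\theta)^2+\theta^{6/N}\big).
\end{equation}
Call a site bad if it is not $(z,\ell,\theta)$-regular. Cover $B_{30\ell}(0)$ by $900$ boxes of radius $\ell$. For two boxes whose centres are more than $4\ell$ apart, the events that they contain a bad site are independent. So outside an event of probability $CQ(z,\ell,\theta)^2$, any two bad sites of $B_{30\ell}(0)$ are at most $6\ell$ apart. By \eqref{eq:W}, outside a further event of probability $C\ell^4\theta^{\alpha/4}\le C\theta^{6/N}$,
\[
\|(H_{B_r(x)}-z)^{-1}\|\le\theta^{-1/4}\qquad\text{for all }x\in B_{15\ell}(0),\ r\in\{\ell,11\ell\}.
\]

Fix $x\in B_{15\ell}(0)$. The two shells $S_r:=\{y:r-\ell\le|y-x|\le r+2\ell\}$, $r\in\{\ell,11\ell\}$, are $7\ell$ apart. Choose one that contains no bad site, and put
\[
f_0:=(H_{B_r(x)}-z)^{-1}\delta_x,\quad\varphi_1:=\delta_x-(H-z)f_0,\quad\varphi_2:=\varphi_1-(H-z)F\varphi_1 .
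\]
Then $\varphi_1$ is supported on $\{|y-x|=r+1\}$ and $\|\varphi_1\|\le\theta^{-1/4}$. Hence $\varphi_2$ is supported in $S_r$. The vector $f:=f_0+F\varphi_1+F\varphi_2$ is supported in $B_{15\ell}(x)$, and two applications of \eqref{eq:F} give
\[
\|(H-z)f-\delta_x\|\le\theta^2|S_r|\,\theta^{-1/4}\le\theta^{3/2}.
\]
This proves \eqref{eq:ind}.

Let $Q_0:=(2C_0)^{-2}$, and take $\ell_*\ge225$ so large that \eqref{eq:ind} applies and $\ell_*^{-3}\le Q_0$. Put $a_k:=(3/2)^k$, $\ell_k:=15^k\ell$ and $\theta_k:=\ell^{-Na_k}$. Then $\theta_k\le\ell_k^{-N}$. Since $2C_0Q_0^{2a_k}\le Q_0^{a_{k+1}}$, induction with \eqref{eq:ind} gives $Q(z,\ell_k,\theta_k)\le Q_0^{a_k}$.

Now let $\ell_k<|y-x|\le\ell_{k+1}$. If $x$ is $(z,\ell_k,\theta_k)$-regular, then $G(z)\delta_x=f_x-G(z)e$, where $f_x(y)=0$, $\|e\|\le\theta_k$ and $\supp e\subset B_{\ell_k+1}(x)$. On the complementary event we use the Cauchy--Schwarz inequality. With \eqref{eq:FM} for $\sigma=s$ and $\sigma=2s$, we get
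\[
\EE|G(z)(y,x)|^s\le C\ell_k^2\theta_k^s+CQ_0^{a_k/2}.
\]
This decays faster than every power of $\ell_{k+1}$. For $|y-x|\le\ell$, \eqref{eq:FM} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
\smallsection{Step 1: Parameters}
Let $\kappa:=\alpha\epsilon/5$ and $m:=\lceil3N/\kappa\rceil$, and let $J$ be the least integer with $1+(J-2)\kappa\ge(2+\kappa)/\alpha$. These numbers do not depend on $L$. Put
\[
q:=L^\kappa,\qquad\eta_j:=L^{-1}q^{1-j},\qquad\mathcal N_L:=\{\eta_1,\dots,\eta_J\}.
\]
The choice of $J$ gives $L^2(q\eta_J)^\alpha\le1/q$ and $\eta_J\ge L^{-2/\alpha-\epsilon}$. Put also
\[
\theta:=L^{-2N},\qquad r_j:=(3m)^jL,\qquad\ell:=r_{J+1},\qquad B:=B_{3\ell}(0).
\]
Then $|B|\le CL^2$. For large $L$ we have $(15/q)^m\le\theta\le\ell^{-N}$ and $\theta|B|^{1/2}\le q^{-2}$.

Suppose that \eqref{eq:g} fails at $E$, and write $z_j:=E+i\eta_j$. Then $g(z_j,L)\le q^{-5}$ for $1\le j\le J$. We must show that $E\in\loc$ and, under (F), that $E+v\in\loc$ for all $|v|\le L^{-1-\epsilon}$. The estimates below are uniform in $E$.

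\smallsection{Step 2: A likely event}
Let $\Omega_L$ be the event that $\dist(E,\Sigma(H_B))\ge q\eta_J$ and
\begin{equation}\label{eq:event}
\eta_{j-1}^2\sum_{w\in B}\sum_{|y-w|>L}|G(z_j)(y,w)|^2\le q^{-2},\qquad1\le j\le J.
\end{equation}
By \eqref{eq:W}, the first condition fails with probability at most $C/q$. The left side of \eqref{eq:event} has mean at most $Cq^2g(z_j,L)\le Cq^{-3}$. Markov's inequality therefore gives $\PP(\Omega_L)\ge1-C/q$.

\smallsection{Step 3: Descent to the real axis}
Every site $x$ is $(z_0,L,\theta)$-regular for large $L$. Indeed, for $f_x:=\one_{B_L(x)}G(z_0)\delta_x$ the error is $[H^h,\one_{B_L(x)}]G(z_0)\delta_x$. Since $\eta_0L=q$, its norm is at most $CL^2e^{-cq}$ by \eqref{eq:CT}.

On $\Omega_L$, induction on $j$ with Lemma \ref{lem:step}(a) now shows for $j\le J$ that
\[
x\text{ is }(z_j,r_j,\theta)\text{-regular whenever }B_{r_1+\dots+r_j}(x)\subset B .
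\]
We apply Lemma \ref{lem:step}(b) once more and use $r_1+\dots+r_{J+1}\le2\ell$. It follows that on $\Omega_L$ every $x\in B_\ell(0)$ is $(z',\ell,\theta)$-regular, for every $z'$ with $|z'-E|\le\eta_J$. For these $z'$, then,
\begin{equation}\label{eq:start}
Q(z',\ell,\ell^{-N})\le C/q .
\end{equation}
For large $L$ the right side is below $Q_0$, and Lemma \ref{lem:msa} gives $E\in\loc$.

\smallsection{Step 4: Shifting the energy}
Assume (F). We argue as in \cite{CCFS}. The event in \eqref{eq:start} depends only on $V-z'$ in $B$. So replacing $z'$ by $z'+v$, with $v\in\RR$, has the same effect as replacing $\rho$ by $\rho(\,\cdot+v)$ at the sites of $B$. For one site, the Hellinger distance is
\[
\big\|\sqrt{\rho(\,\cdot+v)}-\sqrt\rho\,\big\|_{L^2}\le|v|\,\|(\sqrt\rho)'\|_{L^2}.
\]
The squared Hellinger distance is subadditive over products, and the Hellinger distance dominates the total variation distance. Hence for $|v|\le L^{-1-\epsilon}$ and large $L$,
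\[
Q(z'+v,\ell,\ell^{-N})\le C/q+C|B|^{1/2}|v|\le C/q+CL^{-\epsilon}\le Q_0 .
\]
Lemma \ref{lem:msa} gives $E+v\in\loc$.
\end{proof}

\end{document}
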